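\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title[The type of an almost Gorenstein monomial curve]{The type of an almost Gorenstein monomial curve in $\mathbb{A}^4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moscariello showed that almost Gorenstein monomial curves in $\mathbb{A}^4$ have Cohen-Macaulay type at most $3$. We deduce this from a single double counting identity, and discuss what the identity says in other embedding dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

The almost Gorenstein property is a weakening of the Gorenstein property, due to Barucci and Fr\"oberg in dimension one (cf. \cite{BF}) and to Goto, Takahashi and Taniguchi in higher dimension (cf. \cite{GTT}). For monomial curves of small embedding dimension it strongly restricts the Cohen-Macaulay type. Monomial curves in $\mathbb{A}^3$ have type at most $2$, whereas in $\mathbb{A}^4$ the type can be arbitrarily large (cf. \cite{FGH}). Answering a question of Numata (cf. \cite{N}), Moscariello obtained in \cite{Mo} the following:

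\begin{theorem}\label{main}
If a monomial curve $\mathcal C\subseteq\mathbb{A}^4$ is almost Gorenstein, then its Cohen-Macaulay type does not exceed $3$.
\end{theorem}

The proof in \cite{Mo} introduces row-factorization matrices (RF-matrices) and counts their zeroes, which bounds the type by $7$. The bound is then lowered to $4$, and finally to $3$, by excluding configurations of zeroes with the help of the theorem for curves in $\mathbb{A}^3$. Two more proofs were later given, both together with structure theorems for these curves: one by Eto (cf. \cite{E}), and one by Herzog and Watanabe (cf. \cite{HW}, Section 5), who start from the same count and go on to study the \emph{special rows} of RF-matrices. The extension to nearly Gorenstein curves in \cite{MS} relies on Theorem \ref{main}.

Our proof consists of two lemmas, each a few lines away from the definitions, and the inequality $p(3-p)\le 2$ for integers $p$. It uses no matrices and no results on curves in $\mathbb{A}^3$, and there are no configurations to exclude. Two ideas are borrowed. The pairing in Lemma \ref{count} is the one behind Proposition 4 of \cite{Mo}, and Lemma \ref{few} is a variant of Proposition 5 of \cite{Mo} and of the description of special rows in \cite{HW}. The point which we believe to be new is to count also the coincidences $f+n_i=f'+n_j$, where $f,f'$ are pseudo-Frobenius numbers and $n_i,n_j$ are generators. They contribute a quadratic term, which makes the count exact and gives the sharp bound at once.

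Section 1 contains the proof, and Section 2 some remarks on other embedding dimensions. We work with the numerical semigroup $S$ of the curve, whose embedding dimension is at most $4$. The only facts we quote are the standard ones needed for this translation: the Cohen-Macaulay type of $\mathcal C$ equals the type of $S$, and $\mathcal C$ is almost Gorenstein if and only if $S$ is almost symmetric (cf. \cite{BF}, or \cite{HW}, Section 1).

\section{Main result}

Let $S=\langle n_1,\ldots,n_e\rangle$ be a \emph{numerical semigroup}, that is, a submonoid of $\mathbb N=\{0,1,2,\ldots\}$ with finite complement. Here $n_1<\cdots<n_e$ are the minimal generators, and $e$ is the \emph{embedding dimension}. We assume $e\ge 2$, since $S=\mathbb N$ has type $1$. Write $F=\max(\mathbb Z\setminus S)$ for the \emph{Frobenius number}, and
$$PF(S)=\{f\in\mathbb Z\setminus S \mid f+s\in S \text{ for all nonzero } s\in S\}$$
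for the set of \emph{pseudo-Frobenius numbers}. The \emph{type} of $S$ is $t(S)=|PF(S)|$. We put
$$P=PF(S)\setminus\{F\},\qquad\text{so that}\qquad |P|=t(S)-1.$$
Every $f\in PF(S)$ is positive. Otherwise $f+n_1$ would be an element of $S$ smaller than $n_1$, so $f=-n_1$ and $n_2-n_1\in S$, against the minimality of the generators.

The sets $S$, $F-S=\{F-s\mid s\in S\}$ and $P$ are pairwise disjoint. Indeed, $P\cap S=\emptyset$ by definition, and if $x$ lies in $S$ or in $P$, then $F-x\in S$ would give $F=x+(F-x)\in S$. The semigroup $S$ is \emph{almost symmetric} if, whenever neither $x$ nor $F-x$ lies in $S$, both lie in $PF(S)$. As $F\in F-S$, this says exactly that
\begin{equation}\label{partition}
\mathbb Z=S\ \sqcup\ (F-S)\ \sqcup\ P.
\end{equation}
In this case the reflection $x\mapsto F-x$ exchanges the first two parts, and therefore maps $P$ onto itself.

We will keep track of where an integer lands when a generator is subtracted from it.

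\begin{definition}
Let $W=\{f+n_i\mid f\in P,\ 1\le i\le e\}$. For $s\in W$ we set
$$a(s)=|\{j\mid s-n_j\in S\}|,\qquad p(s)=|\{j\mid s-n_j\in P\}|.$$
\end{definition}

Each $s\in W$ is a nonzero element of $S$, so $a(s)\ge1$. Moreover, $p(s)$ is the number of pairs $(f,i)$ with $f\in P$ and $f+n_i=s$. Hence $p(s)\ge 1$, and
\begin{equation}\label{first}
\sum_{s\in W}p(s)=e|P|.
\end{equation}

\begin{example}\label{example}
Let $S=\langle 5,6,8,9\rangle=\mathbb N\setminus\{1,2,3,4,7\}$. Then $F=7$, $P=\{3,4\}$, and \eqref{partition} holds. Thus $S$ is almost symmetric and attains the bound of Theorem \ref{main}. The two functions on $W$ are
$$\begin{array}{c|cccccc}
s & 8 & 9 & 10 & 11 & 12 & 13\\ \hline
a(s) & 1 & 1 & 1 & 2 & 1 & 2\\
p(s) & 1 & 2 & 1 & 1 & 2 & 1
\end{array}$$
\end{example}

In this example $a$ takes the value $1$ four times. The first lemma shows that it cannot do so more often.

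\begin{lemma}\label{few}
At most $e$ elements $s\in W$ satisfy $a(s)=1$.
\end{lemma}

\begin{proof}
To each such $s$ attach the only index $j$ with $s-n_j\in S$. No generator other than $n_j$ can occur when $s$ is written as a sum of generators, so $s$ is a multiple of $n_j$.

Suppose that two such elements $s<s'$ have the same index $j$. Then $s'-s$ is a positive multiple of $n_j$. Write $s=f+n_i$ with $f\in P$. Since $s-n_i=f\notin S$, we have $i\ne j$. But $s'-n_i=f+(s'-s)\in S$, because $f$ is a pseudo-Frobenius number. This contradicts $a(s')=1$.
\end{proof}

The second lemma is where almost symmetry enters.

\begin{lemma}\label{count}
If $S$ is almost symmetric, then
\begin{equation}\label{second}
\sum_{s\in W}p(s)\bigl(2a(s)+p(s)\bigr)=e^2|P|.
\end{equation}
\end{lemma}

\begin{proof}
There are $e^2|P|$ triples $(f,i,j)$ with $f\in P$ and $1\le i,j\le e$, where $i=j$ is allowed. Call $f+n_i-n_j$ the \emph{value} of such a triple, and sort the triples according to the part of \eqref{partition} containing their value.

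Each $s\in W$ equals $f+n_i$ for exactly $p(s)$ pairs $(f,i)$. Hence $\sum_{s\in W} p(s)a(s)$ triples have value in $S$, and $\sum_{s\in W} p(s)^2$ triples have value in $P$. Since $F-P=P$, the map $(f,i,j)\mapsto(F-f,j,i)$ is an involution on the set of triples, and it changes the value $x$ into $F-x$. So the number of triples with value in $F-S$ is again $\sum_{s\in W} p(s)a(s)$. Adding the three counts gives \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be almost symmetric with $e\le4$. Subtracting \eqref{second} from five times \eqref{first} we get
\begin{equation}\label{key}
e(5-e)|P|=\sum_{s\in W}p(s)\bigl(5-2a(s)-p(s)\bigr).
\end{equation}
A summand with $a(s)\ge2$ is at most $0$, because $p(s)\ge1$. A summand with $a(s)=1$ equals $p(s)(3-p(s))\le2$, and by Lemma \ref{few} there are at most $e$ of these. Therefore
\begin{equation}\label{bound}
(5-e)|P|\le 2.
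\end{equation}
As $5-e\ge1$, we conclude that $t(S)=|P|+1\le3$.
\end{proof}

\section{Considerations on the general case}

The identity \eqref{key} and the inequality \eqref{bound} hold for almost symmetric semigroups of any embedding dimension $e\ge2$, since the hypothesis $e\le4$ was used only in the last line of the proof. For $e=2,3,4$ they give $t(S)\le1,2,3$ respectively. These bounds are attained by $\langle2,3\rangle$, $\langle3,4,5\rangle$ and the semigroup of Example \ref{example}.

The proof also describes the extremal case. If $e=4$, then $t(S)=3$ if and only if the sum in \eqref{key} equals $8$. This happens exactly when four elements of $W$ have $a(s)=1$ and $p(s)\le2$, and all the others have $a(s)=2$ and $p(s)=1$.

For $e=5$ the left-hand side of \eqref{key} vanishes, and \eqref{bound} says nothing. The identity still restricts $W$. Its positive summands add up to at most $10$, and every summand is even, so at most five summands are negative. Together with Lemma \ref{few}, this shows that all but at most ten elements of $W$ have $a(s)=2$ and $p(s)=1$. Such elements contribute $0$ to \eqref{key}, so the identity does not limit their number.

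By a further study of RF-matrices, Moscariello proved in \cite{Mo2} that $t(S)\le473$ when $e=5$, while the computations reported there found no example with $t(S)>5$. As far as we know, both parts of the following question, which come from \cite{MS} and \cite{Mo} respectively, remain open.

\begin{question}
Does every almost symmetric numerical semigroup of embedding dimension $5$ have type at most $5$? For fixed $e\ge6$, do the almost symmetric numerical semigroups of embedding dimension $e$ have bounded type?
\end{question}

\end{document}
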